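\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\B}{\{0,1\}}
\newcommand{\dm}{\diamond}
\newcommand{\KW}{\mathit{KW}}
\newcommand{\mKW}{\mathit{mKW}}
\newcommand{\Dp}{\mathsf{D}}
\newcommand{\Sz}{\mathsf{L}}
\newcommand{\mD}{\mathsf{mD}}
\newcommand{\mL}{\mathsf{mL}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\AND}{\mathrm{AND}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\gd}{\mathrm{gd}}
\newcommand{\stc}{\textsc{stConn}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
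\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\dom}{dom}

\title{KRW Composition Theorems without Lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conjecture of Karchmer, Raz, and Wigderson (KRW) predicts that formula depth roughly adds up under the block composition $f\dm g$. De Rezende, Meir, Nordstr\"om, Pitassi, and Robere proved a monotone form of it for inner functions whose hardness comes from a lifting theorem. They also proved a semi-monotone form in which the outer function is replaced by the universal relation, and asked for one that allows every outer function.

We prove three composition theorems in which $g$ is an arbitrary monotone function. Let $f$ have $m$ inputs and let $g$ have $n$ inputs. First, if one AND gate of fan-in $4m$ is placed between $f$ and $g$, then monotone formula size is multiplicative up to a factor of $(mn)^{O(1)}$. Second, with no gate and no other hypothesis, the monotone depth of $f\dm g$ is at least $\mD(g)+\Omega(\mD(f)/\log m)-O(\log mn)$. Third, if an OR of ANDs of size $m^{O(1)}$ is placed on top of $g$, then the semi-monotone conjecture for size holds for \emph{every} outer function, again up to a factor of $(mn)^{O(1)}$. In particular, we obtain a semi-monotone composition theorem for every outer function with $s$-$t$-connectivity as the inner function.
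\end{abstract}

\section{Introduction}

No function in $\mathbf{P}$ is known to need formulas of super-logarithmic depth. Karchmer, Raz, and Wigderson~\cite{KRW95} showed that such a function could be obtained from a good understanding of \emph{block composition}. For $f:\B^m\to\B$ and $g:\B^n\to\B$, the function $f\dm g$ takes an $m\times n$ matrix, applies $g$ to each row, and applies $f$ to the results. Write $\Dp$ and $\Sz$ for De Morgan formula depth and size, and $\mD$ and $\mL$ for their monotone counterparts. Substitution gives
\[
\Dp(f\dm g)\le \Dp(f)+\Dp(g)\qquad\text{and}\qquad \Sz(f\dm g)\le \Sz(f)\cdot\Sz(g).
\]
The \emph{KRW conjecture} says that these bounds are close to the truth for all non-constant $f$ and $g$. The \emph{monotone KRW conjecture} says the same about $\mD$ and $\mL$.

\paragraph{Karchmer--Wigderson relations.}
In the communication problem $\KW_f$, Alice holds $a\in f^{-1}(1)$, Bob holds $b\in f^{-1}(0)$, and they look for an index $i$ with $a_i\neq b_i$. In the monotone version $\mKW_f$ the index must satisfy $a_i>b_i$. Protocols for these problems correspond to formulas and to monotone formulas for $f$, respectively~\cite{KW90}. In the \emph{universal relation} $U_m$, the only promise is that $a\ne b$.

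\paragraph{Previous work on the KRW conjecture.}
Forms of the conjecture are known when the inner part is the universal relation~\cite{EIRS01,HW93,GMWW17,KM18} or parity~\cite{H98,DM18}. They are also known when the outer part is the universal relation and the inner function is suitably chosen or random~\cite{MS21,Wu23,CKMS26}. For the variant called strong composition, there are results with a suitably chosen or random inner function~\cite{M23,CKM24}. In the other direction, Karchmer and Karchmer~\cite{KK26} showed that non-monotone depth can fall short of additivity by a logarithmic term.

The work closest to ours is that of de Rezende et al.~\cite{RMNPR20}. Suppose that a lifted search problem $S\dm\gd$ reduces to $\mKW_g$, where $S$ has $\ell$ input bits and query complexity $\Q(S)$, and $\gd$ is a low-discrepancy gadget on $t\ge c\log(m\ell)$ bits. They proved that, for every non-constant monotone $f$,
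\begin{equation}\label{eq:old}
\log\mL(f\dm g)\ \ge\ \log\mL(f)+\Omega(\Q(S)\cdot t).
\end{equation}
They also introduced \emph{semi-monotone} composition, where only the inner relation is monotone. They proved a lower bound for it when the outer relation is $U_m$ and the hardness of $g$ is lifted from Nullstellensatz degree.

\paragraph{Motivation.}
The bound~\eqref{eq:old} sees only the part of the complexity of $g$ that lifting explains, and it loses a constant factor even on that part. The semi-monotone bound rests on a rank measure, which cannot capture the complexity of a general outer function. Our aim is to prove composition theorems that use the complexities of $f$ and $g$ as black boxes.

\subsection{Our results}

Throughout, $f:\B^m\to\B$ and $g:\B^n\to\B$ are non-constant and $m,n\ge2$. The constants hidden in the theorems of this section are absolute.

\subsubsection{The monotone composition theorems}

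Our first result is that one gate between $f$ and $g$ makes the monotone conjecture true.

\begin{theorem}[monotone composition theorem]\label{thm:gate}
Let $f,g$ be monotone, let $K\ge 4m$, and let $h$ be $\AND_K$ or $\OR_K$. Then
\begin{align}
\log\mL(f\dm h\dm g)&\ \ge\ \log\mL(f)+\log\mL(g)-O(\log Kn),\label{eq:size}\\
\mD(f\dm h\dm g)&\ \ge\ \Big(1-\frac{2}{\log(K/(2m))}\Big)\mD(f)+\mD(g)-O(\log Kn).\label{eq:depth}
\end{align}
\end{theorem}

For $K=4m$, the bound~\eqref{eq:size} matches the trivial upper bound up to $O(\log mn)$. So the monotone conjecture for size holds, with logarithmic loss, for every outer function and every inner function of the form $h\dm g$. Equivalently, it holds for every inner function and every outer function of the form $f\dm h$. With $\log(K/m)$ about $\sqrt{\mD(f)}$, the bound~\eqref{eq:depth} is tight up to $O(\sqrt{\mD(f)}+\log mn)$. The proposition behind the theorem also yields~\eqref{eq:old} (Section~\ref{sec:applications}).

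Our second result concerns $f\dm g$ itself.

\begin{theorem}[monotone composition without a gadget]\label{thm:nogadget}
For all monotone $f$ and $g$,
\[
\mD(f\dm g)\ \ge\ \mD(g)+\Omega\Big(\frac{\mD(f)}{\log m}\Big)-O(\log mn).
\]
\end{theorem}

As in~\eqref{eq:old}, one of the two terms has coefficient $1$, which is what allows such a bound to be iterated. Here it is the inner term. The theorem applies to all pairs of functions. This includes the case where $g$ is the matching function, which was raised in~\cite{RMNPR20}, and the case where $m$ is much larger than $n$.

\subsubsection{The semi-monotone composition theorem}

\begin{definition}[\cite{RMNPR20}]
Let $G$ be monotone and let $f$ be arbitrary. In the problem $\KW_f\dm\mKW_G$, Alice holds $X\in(f\dm G)^{-1}(1)$ and Bob holds $Y\in(f\dm G)^{-1}(0)$. They must output $(i,j)$ such that $X_{i,j}\neq Y_{i,j}$. If $G(X_i)\ne G(Y_i)$, the output must in addition satisfy $X_{i,j}=G(X_i)$.
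\end{definition}

Let $\Sz(P)$ denote the least number of leaves in a protocol for a problem $P$.

\begin{theorem}[semi-monotone composition theorem]\label{thm:semi}
Let $f$ be arbitrary and let $g$ be monotone. Put $K=2^{10}m^4$ and $G=\OR_K\dm\AND_K\dm g$. Then
\[
\log\Sz(\KW_f\dm\mKW_G)\ \ge\ \log\Sz(\KW_f)+\log\Sz(\mKW_G)-O(\log mn).
\]
\end{theorem}

The first open question of~\cite{RMNPR20} asks for a semi-monotone theorem for all outer functions, and proposes $s$-$t$-connectivity as the inner function to start with. Connectivity can absorb the gadget, so Theorem~\ref{thm:semi} gives
\[
\log\Sz(\KW_f\dm\mKW_{\stc_N})\ \ge\ \log\Sz(f)+\Omega(\log^2N)
\]
for every $f$ and all sufficiently large $N\ge m^9$. When $m=N^{o(1)}$, the last term can be replaced by the optimal $(1-o(1))\log\mL(\stc_N)$.

We do not prove the monotone conjecture in full: Theorem~\ref{thm:gate} needs the gate, and Theorem~\ref{thm:nogadget} loses a factor of $O(\log m)$ on the outer term. Also, Theorem~\ref{thm:semi} does not cover every lifted inner function that~\cite{RMNPR20} composes with $U_m$.

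\subsection{Our techniques}

The only property of $g$ that we use is that there are distributions on $g^{-1}(1)$ and $g^{-1}(0)$ that monotone formulas of slightly less than optimal complexity cannot tell apart. This follows from Nisan's minimax proof of the hard-core lemma~\cite{I95} and Valiant's formulas for majority~\cite{V84}. Chukhin et al.~\cite{CKMS26} recently combined these tools with a hybrid argument to show that solving one of many instances is almost as hard as solving one. Our task is to obtain the complexity of $f$ on top of that.

\paragraph{The monotone composition theorem.}
We cut a formula for the composition into pieces that are too small to compute $g$. We then substitute random inputs of the inner function, which turns the formula into one for $f$. The gate ensures that a piece rarely separates the two inputs chosen for a row, and we deduce that each piece shrinks to constant expected size. Cutting into pieces comes from~\cite{T14,KM18}, and averaging the complexity of $f$ over inner inputs comes from~\cite{KM18,RMNPR20}.

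\paragraph{Composition without a gadget.}
Here we let each piece overwrite some rows with ones, and we add random noise to the number of rows that it may overwrite. After this change, the \emph{whole} formula is too simple, as a function of any one row, to tell the two distributions apart. We may therefore fill every row with a $0$-input of $g$, and what remains is a shallow formula for $f$. The noise breaks ties, as in the isolation lemma~\cite{MVV87}, and its distribution is a discrete form of the one used in differential privacy~\cite{DMNS06}.

\paragraph{The semi-monotone composition theorem.}
We again shrink small pieces, but now the players must hold equal rows wherever the values of $G$ agree. In every other row, the gadget hides from each player the cell in which the solutions lie. We show that a small piece can succeed only if some player has guessed such cells, and we solve $\KW_f$ by having the players announce \emph{minimal} sets of correct guesses. This use of minimality is inspired by the minimal fragments of Park and Pham~\cite{PP24}. The row-by-row pruning that we use is related to the thick and prefix-thick sets of~\cite{EIRS01,M23}.

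\paragraph{Organization of this paper.}
Section~\ref{sec:prelim} collects the tools. Sections~\ref{sec:gate}, \ref{sec:nogadget}, and~\ref{sec:semi} prove the three theorems and can be read independently. Section~\ref{sec:applications} treats lifted functions and connectivity, and Section~\ref{sec:open} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Formulas and Karchmer--Wigderson relations}

Logarithms are to base $2$. Formulas have fan-in $2$ and may have constant leaves, which do not count toward their size. A formula \emph{separates} a rectangle $\cX\times\cY$ if it accepts $\cX$ and rejects $\cY$. We write $\Sz(\cX\times\cY)$ and $\mL(\cX\times\cY)$ for the least size of a formula, or a monotone formula, that does so. Both are $0$ for an empty rectangle. We use the following standard results.

\begin{itemize}
\item \cite{KW90} A protocol that finds a differing coordinate for all $(x,y)\in\cX\times\cY$ yields a separating formula of no greater size and depth, and conversely. A protocol leaf at which $x_j>y_j$ corresponds to the literal $z_j$, and one at which $x_j<y_j$ corresponds to $\neg z_j$.
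\item \cite{V84} Every threshold function on $r$ bits has a monotone formula of depth $O(\log r)$.
\item \cite{W83} Every monotone formula of size $r$ is equivalent to one of depth $O(\log r)$.
\end{itemize}

We identify $a\in\B^m$ with the set $\{i:a_i=1\}$. For a matrix $Z$ with $m$ rows, let $Z\wedge a$ be $Z$ with the rows outside $a$ replaced by zeros. Let $Z\vee a$ be $Z$ with the rows in $a$ replaced by ones. These substitutions go back to~\cite{KRW95}. If $G$ is monotone, all rows of $X$ lie in $G^{-1}(1)$, and all rows of $Y$ lie in $G^{-1}(0)$, then
\begin{equation}\label{eq:subst}
(f\dm G)(X\wedge a)=f(a)=(f\dm G)(Y\vee a).
\end{equation}
In particular, for non-constant monotone $f$ and $G$, the monotone size and depth of $f\dm G$ are at least those of $f$. They are also at least those of $G$, as one sees by making all rows equal.

\subsection{Hard pairs}

A \emph{class} is the set of all monotone formulas that obey a given bound on size, or a given bound on depth. Classes are closed under substituting constants for variables.

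\begin{definition}
An \emph{$\varepsilon$-hard pair} for $g$ against a class $\cC$ consists of distributions $\mu_1$ on $g^{-1}(1)$ and $\mu_0$ on $g^{-1}(0)$ such that $\Pr_{\mu_1}[\phi=1]\le\Pr_{\mu_0}[\phi=1]+\varepsilon$ for all $\phi\in\cC$.
\end{definition}

\begin{lemma}\label{lem:hard}
There is a constant $C$ such that, for all $0<\varepsilon\le\frac12$, every monotone $g$ has an $\varepsilon$-hard pair against size $(\varepsilon/n)^C\cdot\mL(g)$, and an $\varepsilon$-hard pair against depth $\mD(g)-C\log(n/\varepsilon)$.
\end{lemma}

\begin{proof}
Suppose that there is no $\varepsilon$-hard pair against $\cC$. The expectation of $\phi(x)-\phi(y)$ depends only on the marginals of $(x,y)$. So for every distribution on $g^{-1}(1)\times g^{-1}(0)$, some $\phi\in\cC$ makes this expectation larger than $\varepsilon$. By the minimax theorem, there is a distribution on $\cC$ such that $\E_\phi[\phi(x)]-\E_\phi[\phi(y)]\ge\varepsilon$ for all $x\in g^{-1}(1)$ and $y\in g^{-1}(0)$.

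By Hoeffding's inequality and a union bound over the inputs, $g$ is a threshold of $O(n/\varepsilon^2)$ formulas from $\cC$. Computing the threshold adds $O(\log(n/\varepsilon))$ to the depth and multiplies the size by $(n/\varepsilon)^{O(1)}$. For large $C$ this is a contradiction in both cases.
\end{proof}

\subsection{Subadditive measures}

Let $P$ be a communication problem with domain $\cX\times\cY$. A \emph{subadditive measure} assigns a number $M(R)\ge0$ to each sub-rectangle $R$. It vanishes on empty rectangles, and it satisfies $M(R)\le M(R')+M(R'')$ whenever $R',R''$ arise by partitioning one side of $R$. Both $\Sz$ and $\mL$ are subadditive, since two separating formulas can be joined by a gate. The next lemma is a version of the decompositions in~\cite{T14,KM18}.

\begin{lemma}\label{lem:cut}
Let $1\le s\le\Sz(P)$, and let $M$ be a subadditive measure. Suppose that $M(R)\le B$ whenever $P$ can be solved on $R$ by a protocol with at most $s$ leaves. Then $M(\cX\times\cY)\le 10B\cdot\Sz(P)/s$.
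\end{lemma}

\begin{proof}
Fix a protocol with $L=\Sz(P)$ leaves. We may assume that $L>s$. Let $R_u=\cX_u\times\cY_u$ be the rectangle of a node $u$. Call $u$ \emph{heavy} if it has more than $s$ leaves below it, and \emph{light} otherwise.

There are $t\le L/s$ heavy nodes with no heavy child, and each has measure at most $2B$. There are $t-1$ nodes with two heavy children. The remaining heavy nodes form at most $2t$ paths. Give each node on these paths a weight equal to the number of leaves below its light child. The weights sum to at most $L$. Cut each path greedily into segments of weight at most $s$. Two consecutive segments weigh more than $s$ together, so there are at most $2L/s+2t\le4L/s$ segments.

Consider a segment that starts at $u$, and let $w$ be the heavy child of its last node. Split $R_u$ into
\[
(\cX_u\setminus\cX_w)\times\cY_u,\qquad \cX_w\times(\cY_u\setminus\cY_w),\qquad R_w .
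\]
Inputs in the first two parts never reach $w$, so each of these parts has a protocol with at most $s$ leaves. Thus $M(R_u)\le M(R_w)+2B$. Summing over the tree gives $M(\cX\times\cY)\le 2B(t+4L/s)\le10BL/s$.
\end{proof}

\section{The monotone composition theorem}\label{sec:gate}

In this section we prove Theorem~\ref{thm:gate}. A hard pair says that $\phi(x)>\phi(y)$ is not much more likely than $\phi(x)<\phi(y)$. We need the first event to be rare outright.

\begin{definition}
A \emph{$p$-coupling} for a monotone function $G$ against a class $\cC$ is a random pair $(x,y)\in G^{-1}(1)\times G^{-1}(0)$ such that $\Pr[\phi(x)>\phi(y)]\le p$ for all $\phi\in\cC$.
\end{definition}

The proof rests on two lemmas, which are proved in Sections~\ref{sec:coupling} and~\ref{sec:shrink}.

\begin{lemma}\label{lem:coupling}
If $g$ has a $\frac1K$-hard pair against $\cC$, then $\AND_K\dm g$ has a $\frac1K$-coupling against $\cC$.
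\end{lemma}

\begin{lemma}\label{lem:shrink}
Let $K\ge4m$. Let $X,Y$ be random matrices whose pairs of rows $(X_i,Y_i)$, for $i\in[m]$, are independent copies of a $\frac1K$-coupling against $\cC$. Let $\phi\in\cC$ be a formula on matrices. Then there is a monotone formula $\psi$ on $m$ variables, depending on $X$ and $Y$, such that
\begin{equation}\label{eq:sandwich}
\phi(X\wedge a)\le\psi(a)\le\phi(Y\vee a)\qquad\text{for all }a\in\B^m.
\end{equation}
The expected size of $\psi$ is at most $\frac12$. For every integer $k\ge1$, its depth exceeds $2(k-1)$ with probability at most $(2m/K)^k$.
\end{lemma}

\subsection{Proof of the theorem from the lemmas}

\begin{proposition}\label{prop:general}
Let $s\ge1$, and suppose that $G$ has a $\frac1{4m}$-coupling against size $s$. Then $\mL(f\dm G)\ge\mL(f)\cdot s/5$ for every monotone $f$.
\end{proposition}

\begin{proof}
Draw $X,Y$ as in Lemma~\ref{lem:shrink}. For a sub-rectangle of the domain of $\mKW_{f\dm G}$, put
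\[
M(\cX\times\cY)=\E\Big[\mL\big(\{a:X\wedge a\in\cX\}\times\{b:Y\vee b\in\cY\}\big)\Big].
\]
This measure is subadditive, and by~\eqref{eq:subst} it equals $\mL(f)$ on the whole domain. If $\cX\times\cY$ has a protocol with at most $s$ leaves, then it is separated by a monotone formula $\phi$ of size at most $s$. The formula $\psi$ of Lemma~\ref{lem:shrink} then separates the rectangle inside the expectation, so $M(\cX\times\cY)\le\frac12$. Finally, the existence of the coupling implies $s<\mL(G)\le\mL(f\dm G)$. The result follows from Lemma~\ref{lem:cut}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gate}]
Passing to dual functions preserves monotone size and depth, and it exchanges AND with OR. So assume that $h=\AND_K$, and put $G=h\dm g$.

For~\eqref{eq:size}, let $s=\mL(g)/(Kn)^C$. If $s<1$, the bound follows from $\mL(f\dm G)\ge\mL(f)$. Otherwise, Lemmas~\ref{lem:hard} and~\ref{lem:coupling} give a $\frac1K$-coupling against size $s$, and Proposition~\ref{prop:general} applies.

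For~\eqref{eq:depth}, let $r=\lfloor\mD(g)-C\log(Kn)\rfloor$. As before we may assume that $r\ge0$, and we have a $\frac1K$-coupling against depth $r$. Put $d=\mD(f\dm G)-r$ and $\Lambda=\log(K/(2m))$. A formula of optimal depth for $f\dm G$ consists of a top part of depth at most $d$ applied to at most $2^d$ formulas of depth at most $r$.

Apply Lemma~\ref{lem:shrink} to all these formulas, with the same $X,Y$ and with $k=\lfloor d/\Lambda\rfloor+1$. Since $(2m/K)^k<2^{-d}$, some choice of $X,Y$ gives every resulting $\psi$ depth at most $2d/\Lambda$. By~\eqref{eq:subst} and~\eqref{eq:sandwich}, the top part applied to these formulas computes $f$. Hence $\mD(f)\le(1+2/\Lambda)d$, and so $d\ge(1-2/\Lambda)\mD(f)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:coupling}}\label{sec:coupling}

An input of $\AND_K\dm g$ consists of $K$ blocks. Let $x$ have independent blocks drawn from $\mu_1$. Independently, let $y$ have one uniformly chosen block drawn from $\mu_0$, and ones in all other blocks.

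Fix $\phi\in\cC$, and put $\alpha=\Pr[\phi(x)=1]$ and $\beta=\Pr[\phi(y)=0]$. Let $\phi_j$ be obtained from $\phi$ by setting all blocks except the $j$-th to ones, and let $r_j=\Pr_{\mu_1}[\phi_j=0]$. Hardness gives
\[
\beta=\frac1K\sum_j\Pr_{\mu_0}[\phi_j=0]\le\frac1K\sum_jr_j+\frac1K .
\]
By monotonicity, $\phi(x)=1$ implies $\phi_j(x_j)=1$ for all $j$. Therefore $\alpha\le\prod_j(1-r_j)\le e^{1-K\beta}$. Since $te^{1-t}\le1$ for all $t$, we get
\[
\Pr[\phi(x)>\phi(y)]=\alpha\beta\le\beta e^{1-K\beta}\le 1/K .
\]

\subsection{Proof of Lemma~\ref{lem:shrink}}\label{sec:shrink}

Let $\sigma$ be a partial assignment of bits to $[m]$. Let $\phi_\sigma$ be $\phi$ with every variable in row $i$ set to $\sigma_i$, for each $i\in\dom\sigma$. Let $H_i$ be the matrix whose first $i$ rows come from $Y$ and whose other rows come from $X$. Denote by $E_{\sigma,i}$ the event $\phi_\sigma(H_{i-1})>\phi_\sigma(H_i)$. This event has two properties:
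\begin{enumerate}
\item It does not depend on the rows in $\dom\sigma$.
\item Conditioned on all rows of $X$ and $Y$ other than row $i$, it has probability at most $1/K$. Indeed, fixing those rows leaves a formula from $\cC$ on row $i$.
\end{enumerate}

\paragraph{The construction.}
We recursively build formulas $\psi_\sigma$ that satisfy~\eqref{eq:sandwich} for $\phi_\sigma$, and we take $\psi=\psi_\emptyset$. If $\phi_\sigma(X)=0$, let $\psi_\sigma=0$. Otherwise, if $\phi_\sigma(Y)=1$, let $\psi_\sigma=1$. In the remaining case $E_{\sigma,i}$ holds for some $i$, and necessarily $i\notin\dom\sigma$. Let $\sigma^0,\sigma^1$ be the two extensions of $\sigma$ to the least such $i$, and put
\[
\psi_\sigma(a)=\psi_{\sigma^0}(a)\vee\big(a_i\wedge\psi_{\sigma^1}(a)\big).
\]
The lower bound in~\eqref{eq:sandwich} holds because $\phi_\sigma(X\wedge a)$ equals $\phi_{\sigma^0}(X\wedge a)$ when $a_i=0$, and is always at most $\phi_{\sigma^1}(X\wedge a)$. The upper bound holds because $\phi_\sigma(Y\vee a)$ equals $\phi_{\sigma^1}(Y\vee a)$ when $a_i=1$, and is always at least $\phi_{\sigma^0}(Y\vee a)$.

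\paragraph{Its size and depth.}
A variable leaf created at the $k$-th level of the recursion is described by distinct rows $i_1,\dots,i_k$ and by the bits assigned to the first $k-1$ of them. Let $\sigma_{<j}$ be the resulting assignment to $i_1,\dots,i_{j-1}$. The leaf exists only if $E_{\sigma_{<j},i_j}$ holds for all $j\le k$.

Among these events, only the first depends on row $i_1$, so averaging over that row gives a factor of at most $1/K$. Among the remaining events, only the second depends on row $i_2$, and so on. Hence the leaf exists with probability at most $K^{-k}$.

The expected number of variable leaves at level $k$ is therefore at most $\frac12(2m/K)^k$. Summing over $k\ge1$ gives at most $\frac12$. If there is no variable leaf at level $k$, then the depth is at most $2(k-1)$. This proves the lemma.

\section{Monotone composition without a gadget}\label{sec:nogadget}

In this section we prove Theorem~\ref{thm:nogadget}. Let $F$ be a monotone formula for $f\dm g$ of depth $D=\mD(f\dm g)$, padded to a complete binary tree. Put
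\[
d=2\big(D-\mD(g)\big)+\lceil C'\log(mn)\rceil,
\]
where $C'$ is a large constant. It suffices to show that $\mD(f)=O(d\log m)$. Since $\mD(f)\le D$, we may assume that $d\le D$. Let $T$ be the top $d$ levels of $F$. Each of the $2^d$ leaves $v$ of $T$ carries a formula $\phi_v$ of depth $D-d$.

\subsection{The perturbed formula}

Let $\delta\in(0,1]$ be a constant to be chosen later, and put $q=2^{-\delta}$. Label each edge of $T$ by an independent integer $\xi$, where $\Pr[\xi=t]$ is proportional to $q^{|t|}$. The \emph{level} of a node is $k_0$ plus the sum of the labels on its path from the root. The integer $k_0$ is fixed in Claim~\ref{clm:good}.

Given the levels, we draw a multiset $\cJ_v$ for each leaf $v$ of $T$. If $v$ has level $k$, then the multiplicity of $J\subseteq[m]$ in $\cJ_v$ is a Poisson variable with mean
\[
(m+1)^{k}\cdot m^{-|J|}.
\]
All these variables are independent given the levels. For a matrix $Z$ and $a\in\B^m$, define
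\[
\hat\phi_v(Z,a)=\bigvee_{J\in\cJ_v}\Big(\phi_v(Z\vee J)\wedge\bigwedge_{j\in J}a_j\Big).
\]
Let $\hat F(Z,a)$ be $T$ applied to the values $\hat\phi_v(Z,a)$. It is monotone in $Z$ and in $a$.

\begin{claim}\label{clm:good}
For a suitable $k_0=O_\delta(d)$, the following \emph{good event} has probability at least $0.9$: every $\cJ_v$ contains the empty set and has at most $m^{O_\delta(d)}$ members.
\end{claim}

\begin{proof}
The variable $\xi$ is symmetric, and $A=\E[2^{\delta\xi/2}]$ is finite. So a sum of $d$ labels exceeds $t$ in absolute value with probability at most $2A^d2^{-\delta t/2}$. Choose an integer $t=O_\delta(d)$ that makes this at most $2^{-d}/100$, and put $k_0=t+d+5$. With probability at least $0.99$, all leaves have levels between $d+5$ and $2k_0$.

Condition on such levels. Each $\cJ_v$ misses the empty set with probability at most $\exp(-2^{d+5})\le2^{-d}/100$. Its expected size is at most $(m+1)^{2k_0}(1+1/m)^m\le e(m+1)^{2k_0}$. Markov's inequality and a union bound over the leaves finish the proof.
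\end{proof}

The following lemma, proved in Section~\ref{sec:isolation}, says that $\hat F$ depends on each row of $a$ in a simple way.

\begin{lemma}\label{lem:isolation}
There is a constant $C_1\ge1$, independent of $\delta$ and $k_0$, with the following property. Fix $a$, an index $i\in a$, and all rows of $Z$ other than row $i$. With probability at least $1-\frac1{20m}$, the function $Z_i\mapsto\hat F(Z,a)$ has monotone depth at most
\[
D-d+C_1\big(\delta d+\log(dm)\big).
\]
\end{lemma}

\subsection{Proof of the theorem from the lemma}

Take $\delta=1/(4C_1)$. The depth in Lemma~\ref{lem:isolation} is then at most $D-d/2+O(\log m)$. If $C'$ is large enough, this is at most $\mD(g)-C\log(20mn)$. By Lemma~\ref{lem:hard}, there is a $\frac1{20m}$-hard pair $\mu_1,\mu_0$ against this depth. Let $X$ and $Y$ have independent rows drawn from $\mu_1$ and $\mu_0$ respectively, independently of $\hat F$. We show that $a\mapsto\hat F(Y,a)$ computes $f$ with one-sided error.

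First, $\hat\phi_v(Y,a)\le\phi_v(Y\vee a)$ for every $v$. By~\eqref{eq:subst}, it always holds that
\[
\hat F(Y,a)\le F(Y\vee a)=f(a).
\]

Next, fix $a\in f^{-1}(1)$. On the good event we have $\hat\phi_v(Z,a)\ge\phi_v(Z)$ for all $v$ and $Z$, and hence $\hat F(X\wedge a,a)\ge F(X\wedge a)=1$. Now pass from $X\wedge a$ to $Y\wedge a$ by replacing the rows in $a$ one at a time. In each step, condition on $\hat F$ and on the other rows. Lemma~\ref{lem:isolation} and the hardness of the pair show that the step lowers the acceptance probability by at most $\frac1{20m}+\frac1{20m}$. Therefore
\[
\Pr[\hat F(Y,a)=1]\ \ge\ \Pr[\hat F(Y\wedge a,a)=1]\ \ge\ 0.9-0.1 .
\]

Let $\psi(a)=\hat F(Y,a)$ on the good event, and let $\psi=0$ otherwise. On the good event each $\hat\phi_v(Y,\cdot)$ is a monotone DNF with $m^{O(d)}$ terms, so $\psi$ has monotone depth $O(d\log m)$. We always have $\psi\le f$, and $\psi$ accepts each $a\in f^{-1}(1)$ with probability at least $0.7$. Since $2^m\cdot0.3^m<1$, the OR of $m$ independent copies of $\psi$ equals $f$ with positive probability. Thus $\mD(f)=O(d\log m)$, as required.

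\subsection{Proof of Lemma~\ref{lem:isolation}}\label{sec:isolation}

Let $Z^0$ and $Z^1$ be $Z$ with row $i$ set to zeros and to ones, respectively. View each node of $T$ as a node of $\hat F(\cdot,a)$. Call it \emph{undecided} if its value is $0$ on $Z^0$ and $1$ on $Z^1$. By monotonicity, every other node is constant as a function of $Z_i$. A leaf of $T$ is \emph{active} if it and all its ancestors are undecided. After constants are eliminated, only the active leaves remain.

\paragraph{The number of active leaves.}
Consider a node $u$ of height $h$ in $T$, and condition on its level being $k$. For $\beta\in\B$, let $P_u^\beta(k)$ be the probability that $u$ has value $1$ on $Z^\beta$. Let $N_u(k)$ be the expected number of leaves $v$ below $u$ such that all nodes on the path from $u$ to $v$, including its ends, are undecided. We prove by induction on $h$ that, for all integers $k$,
\begin{align}
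P_u^1(k)&\le P_u^0(k+1),\label{eq:shift}\\
N_u(k)&\le q^{-h}\big(P_u^1(k)-P_u^0(k)\big).\label{eq:count}
\end{align}

If $u$ is a leaf, then~\eqref{eq:count} is an equality. Moreover, $P_u^\beta(k)=1-\exp(-(m+1)^kU_\beta)$, where
\[
U_\beta=\sum_{J\subseteq a}m^{-|J|}\,\phi_u(Z^\beta\vee J).
\]
Let $W$ be the part of the sum $U_1$ that comes from sets $J$ with $i\notin J$. Since $i\in a$, the sets that contain $i$ contribute exactly $W/m$ to both $U_0$ and $U_1$. Hence
\begin{equation}\label{eq:U}
U_1=(1+1/m)W\le(m+1)U_0,
\end{equation}
which gives~\eqref{eq:shift}.

Now let $u$ have children $u_1,u_2$. Their subtrees are independent given the level of $u$. Write
\[
p_j^\beta(k)=\E_\xi\big[P_{u_j}^\beta(k+\xi)\big],\qquad n_j(k)=\E_\xi\big[N_{u_j}(k+\xi)\big].
\]
By induction, $p_j^1(k)\le p_j^0(k+1)$. Since $P_u^\beta$ is a non-decreasing function of $p_1^\beta$ and $p_2^\beta$, this gives~\eqref{eq:shift} for $u$.

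Shifting $\xi$ by one changes each of its probabilities by a factor of at most $1/q$. Therefore
\begin{align}
p_j^1(k)&\le p_j^0(k+1)\le q^{-1}p_j^0(k),\label{eq:and}\\
1-p_j^0(k)&\le1-p_j^1(k-1)\le q^{-1}\big(1-p_j^1(k)\big).\label{eq:or}
\end{align}
Suppose that $u$ is an AND gate. If one child is undecided, then $u$ is undecided exactly when the other child has value $1$ on $Z^1$. Omitting the argument $k$, and using the induction hypothesis and then~\eqref{eq:and}, we get
\begin{align*}
N_u=n_1p_2^1+n_2p_1^1
&\le q^{-(h-1)}\big((p_1^1-p_1^0)p_2^1+(p_2^1-p_2^0)p_1^1\big)\\
&\le q^{-h}\big((p_1^1-p_1^0)p_2^1+(p_2^1-p_2^0)p_1^0\big)
=q^{-h}\big(p_1^1p_2^1-p_1^0p_2^0\big).
\end{align*}
This is~\eqref{eq:count}. For an OR gate the same calculation applies, with $1-p_j^{1-\beta}$ in place of $p_j^\beta$ and with~\eqref{eq:or} in place of~\eqref{eq:and}.

At the root, \eqref{eq:count} shows that the expected number of active leaves is at most $2^{\delta d}$. So, except with probability $\frac1{40m}$, there are at most $40m\cdot2^{\delta d}$ of them.

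\paragraph{The size of an active leaf.}
Fix a leaf $v$ and its level. Call a member $J$ of $\cJ_v$ \emph{relevant} if $J\subseteq a$ and $\phi_v(Z^1\vee J)=1$. The other members contribute $0$ to $\hat\phi_v$ for every value of $Z_i$.

Given their number, the relevant members are independent samples. By~\eqref{eq:U}, each satisfies $\phi_v(Z^0\vee J)=1$ with probability $U_0/U_1\ge\frac1{m+1}$. If any of them does, then $v$ is constant. So the probability that $v$ is undecided and has more than $r$ relevant members is at most $e^{-r/(m+1)}$. For some $r=O(m(d+\log m))$, the probability that this happens at any leaf is at most $\frac1{40m}$.

Outside the two bad events, the function $Z_i\mapsto\hat F(Z,a)$ is a monotone formula with at most $40mr\cdot2^{\delta d}$ leaves, applied to formulas of depth at most $D-d$. Balancing the outer formula~\cite{W83} proves the lemma.

\section{The semi-monotone composition theorem}\label{sec:semi}

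In this section we prove Theorem~\ref{thm:semi}. Let $P=\KW_f\dm\mKW_G$ and $s=\mL(g)/(4mn)^C$. By Lemma~\ref{lem:hard}, fix a $\frac1{4m}$-hard pair $\mu_1,\mu_0$ for $g$ against size $s$.

An input of $G$ is an array of $n$-bit \emph{cells} $u_{c,r}$, where $c,r\in[K]$, and $G(u)=\bigvee_c\bigwedge_rg(u_{c,r})$. We use inputs of two special kinds. Each is specified by a \emph{pointer} in $[K]$ and by $K$ \emph{contents}.
\begin{itemize}
\item A \emph{$1$-slot} has a pointer $c$ and contents $x_1,\dots,x_K\in g^{-1}(1)$. For every $r$, its cell $(c,r)$ is $x_r$. Its other cells are all zeros.
\item A \emph{$0$-slot} has a pointer $r$ and contents $y_1,\dots,y_K\in g^{-1}(0)$. For every $c$, its cell $(c,r)$ is $y_c$. Its other cells are all ones.
\end{itemize}
A $\beta$-slot lies in $G^{-1}(\beta)$. A $1$-slot with pointer $c$ can exceed a $0$-slot with pointer $r$ only inside the \emph{crossing cell} $(c,r)$. In either slot, the content that occupies the crossing cell is the one indexed by the pointer of the \emph{other} slot.

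Let $\omega=(w_{i,\beta})_{i\in[m],\beta\in\B}$ consist of $2m$ independent slots. Here $w_{i,\beta}$ is a $\beta$-slot with a uniform pointer and independent contents drawn from $\mu_\beta$. For $a\in\B^m$, let $\omega[a]$ be the matrix with rows $w_{i,a_i}$. For a sub-rectangle $\cX\times\cY$ of the domain of $P$, put
\[
\cA_\omega=\{a:\omega[a]\in\cX\},\qquad \cB_\omega=\{b:\omega[b]\in\cY\},\qquad M(\cX\times\cY)=\E\big[\Sz(\cA_\omega\times\cB_\omega)\big].
\]

\begin{lemma}\label{lem:semi}
If $P$ has a protocol with at most $s$ leaves on $\cX\times\cY$, then $M(\cX\times\cY)\le3$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:semi}]
Since $\mL(G)\le K^2\mL(g)$, it suffices to show that $\Sz(P)\ge\Sz(f)\cdot s/30$. For any fixed $\omega$, the map $a\mapsto\omega[a]$ reduces $\KW_f$ to $P$. So we may assume that $s\ge1$.

We also have $\Sz(P)\ge\mL(G)\ge s$. To see this, take $a\in f^{-1}(1)$ and $b\in f^{-1}(0)$ that differ in a single index, and give both players the same fixed rows at all other indices. What remains is $\mKW_G$, possibly with the players exchanged.

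The measure $M$ is subadditive and equals $\Sz(f)$ on the whole domain. The bound now follows from Lemmas~\ref{lem:cut} and~\ref{lem:semi}.
\end{proof}

The rest of the section proves Lemma~\ref{lem:semi}. Fix $\cX\times\cY$ and its protocol.

\subsection{Pruning the rectangle}

For $a\in\B^m$, let $\cZ_a$ be the set of matrices in $\cX\cup\cY$ whose $i$-th row is an $a_i$-slot for every $i$. Thus $\cZ_a\subseteq\cX$ if $f(a)=1$, and $\cZ_a\subseteq\cY$ if $f(a)=0$.

A \emph{schedule} is a sequence $\lambda$ of pairs $(i,p)\in[m]\times[K]$ in which the rows $i$ are distinct. We define sets $\cZ_a^\lambda\subseteq\cZ_a$ by induction, starting with $\cZ_a$ for the empty schedule. Let $Z\in\cZ_a^\lambda$, and let $i$ be a row that does not occur in $\lambda$. The \emph{$(\lambda,i)$-line} of $Z$ is the set of $K$-tuples that can replace the contents of row $i$, keeping its pointer, so that the matrix stays in $\cZ_a^\lambda$. We put $Z$ in $\cZ_a^{\lambda,(i,p)}$ if the projection of this line to coordinate $p$ has $\mu_{a_i}$-measure at least $1-\frac1{4m}$. None of these sets depends on $\omega$.

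\begin{claim}\label{clm:projection}
Let $Z\in\cZ_a^\lambda$. Let $S$ be a set of rows that occur in $\lambda$, and let $p_i$ be the index paired with row $i$. Let $Z'$ range over the matrices in $\cZ_a$ that differ from $Z$ only in the contents of rows in $S$. Then the tuples $(\text{content $p_i$ of row $i$ of $Z'$})_{i\in S}$ form a set of measure at least $(1-\frac1{4m})^{|S|}\ge\frac34$ under $\prod_{i\in S}\mu_{a_i}$.
\end{claim}

\begin{proof}
We use induction on the length of $\lambda$, the empty schedule being trivial. Write $\lambda=\lambda',(i,p)$. If $i\notin S$, apply the hypothesis to $Z\in\cZ_a^{\lambda'}$. If $i\in S$, then by changing only the contents of row $i$, and staying in $\cZ_a^{\lambda'}$, we can give content $p$ any value in a set of measure at least $1-\frac1{4m}$. For each such value, apply the hypothesis to the resulting matrix and to $S\setminus\{i\}$.
\end{proof}

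Call $Z\in\cZ_a$ \emph{exceptional} if, for some $\lambda$ and $i$, it lies in $\cZ_a^\lambda$ and its $(\lambda,i)$-line has $\mu_{a_i}^K$-measure less than $(8mK)^{-m}$.

\begin{claim}\label{clm:exceptional}
The probability that some $\omega[a]$ is exceptional is at most $4^{-m}$. Moreover, suppose that $Z\in\cZ_a^\lambda$ is not exceptional and that $i$ does not occur in $\lambda$. Then $Z\in\cZ_a^{\lambda,(i,p)}$ for all but a $\frac1{16m}$ fraction of the indices $p$.
\end{claim}

\begin{proof}
Fix $a,\lambda,i$, and condition on all of $\omega[a]$ except the contents of row $i$. This determines the line, and $\omega[a]\in\cZ_a^\lambda$ exactly when the contents fall in it. So this triple makes $\omega[a]$ exceptional with probability at most $(8mK)^{-m}$. There are at most $2^m(mK)^m$ triples, which proves the first part.

For the second part, suppose that $t$ indices $p$ fail. The line is contained in the product of its projections, so $(8mK)^{-m}\le(1-\frac1{4m})^t$. Hence
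\[
t\le4m^2\ln(8mK)=4m^2\ln(2^{13}m^5)\le64m^3=\frac K{16m}.\qedhere
\]
\end{proof}

\subsection{Clean assignments}

Let $\sigma$ be a partial assignment of bits to $[m]$. Given $\omega$, a string $a$ that extends $\sigma$ is a \emph{witness} for $\sigma$ if the following conditions hold:
\begin{itemize}
\item $\omega[a]$ lies in $\cZ_a$ and is not exceptional.
\item $\omega[a]\in\cZ_a^\lambda$ for some schedule $\lambda$ that lists exactly the rows outside $\dom\sigma$, in any order, and pairs each such row $i$ with the pointer of $w_{i,1-a_i}$.
\end{itemize}
We call $\sigma$ \emph{$\beta$-clean} if it has a witness in $f^{-1}(\beta)$. We say that $\sigma$ \emph{discards} the slots $w_{i,1-\sigma_i}$ with $i\in\dom\sigma$. The witnesses for $\sigma$, and their schedules, do not depend on the slots that $\sigma$ discards.

The next claim is the only place where we use the protocol and the hardness of $g$.

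\begin{claim}\label{clm:notboth}
No $\sigma$ is both $1$-clean and $0$-clean.
\end{claim}

\begin{proof}
Suppose that $a\in f^{-1}(1)$ and $b\in f^{-1}(0)$ are witnesses for $\sigma$. The set $S=\{i:a_i\ne b_i\}$ is disjoint from $\dom\sigma$. Let $\cX'$ consist of the matrices in $\cZ_a$ that differ from $\omega[a]$ only in the contents of rows in $S$. Define $\cY'$ from $b$ in the same way.

On $\cX'\times\cY'$, the rows outside $S$ are equal for the two players, and all pointers are fixed. So every valid output lies in the crossing cell of a row $i\in S$, at a position where Alice's bit is $a_i$ and Bob's bit is $b_i$. The protocol therefore yields a formula $\phi$ of size at most $s$ that separates $\cX'\times\cY'$ and reads only these crossing cells. Its literals are positive in rows with $a_i=1$ and negative in rows with $a_i=0$.

By Claim~\ref{clm:projection}, $\phi$ accepts with probability at least $\frac34$ under $\prod_{i\in S}\mu_{a_i}$, and with probability at most $\frac14$ under $\prod_{i\in S}\mu_{b_i}$. Pass from the first distribution to the second one row at a time. If $a_i=1$, then after the other cells are fixed, $\phi$ is a monotone formula of size at most $s$. So the step lowers the acceptance probability by at most $\frac1{4m}$. If $a_i=0$, the same follows by considering $\neg\phi$. The total decrease is at most $\frac14$, a contradiction.
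\end{proof}

A pair $(\sigma,\tau)$ of partial assignments is a \emph{$\beta$-step} if $\tau$ properly extends $\sigma$, the assignment $\tau$ is $\beta$-clean, and erasing any one index of $\dom\tau\setminus\dom\sigma$ from $\tau$ gives an assignment that is not $\beta$-clean. A \emph{step} is a $0$-step or a $1$-step. All assignments in this definition extend $\sigma$. Hence being a step does not depend on the slots that $\sigma$ discards.

\begin{claim}\label{clm:step}
Let $\tau$ properly extend $\sigma$, and put $I=\dom\tau\setminus\dom\sigma$. Condition on all slots other than $w_{i,1-\tau_i}$ for $i\in I$. Then $(\sigma,\tau)$ is a step with probability at most $(8m)^{-|I|}$.
\end{claim}

\begin{proof}
Fix $\beta$. The conditioning determines whether $\tau$ is $\beta$-clean. If it is, fix a witness $a\in f^{-1}(\beta)$ and its schedule $\lambda$, using only the conditioned slots.

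For $i\in I$, let $p_i$ be the pointer of $w_{i,1-\tau_i}$. These pointers are still uniform and independent. If $\omega[a]\in\cZ_a^{\lambda,(i,p_i)}$, then $a$ is also a witness for $\tau$ with $i$ erased. So for a $\beta$-step this membership must fail for every $i\in I$. By Claim~\ref{clm:exceptional}, that has probability at most $(16m)^{-|I|}$. Summing over the two values of $\beta$ gives the claim.
\end{proof}

\subsection{A protocol for the outer function}

Suppose that no $\omega[a]$ is exceptional. We describe a protocol, depending on $\omega$, that finds a differing coordinate on $\cA_\omega\times\cB_\omega$. The players maintain a partial assignment $\sigma$ that both inputs extend, starting with the empty one. They repeat the following round.
\begin{enumerate}
\item Let $\beta$ be the least bit for which $\sigma$ is not $\beta$-clean. It exists by Claim~\ref{clm:notboth}. The \emph{speaker} is the player whose input lies in $f^{-1}(\beta)$.
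\item The speaker's input, viewed as a total assignment, is $\beta$-clean, since it is its own witness with the empty schedule. The speaker chooses a minimal $\beta$-clean assignment $\tau$ among those that extend $\sigma$ and agree with this input, and announces it. Then $(\sigma,\tau)$ is a step.
\item If the other player's input disagrees with $\tau$, that player names an index of disagreement and the protocol ends. Otherwise, they continue with $\tau$ in place of $\sigma$.
\end{enumerate}
The assignment grows in each round and the inputs are different, so the protocol ends with a correct answer. Each leaf is determined by a chain
\[
\emptyset=\sigma^{(0)}\subsetneq\sigma^{(1)}\subsetneq\dots\subsetneq\sigma^{(k)}
\]
whose consecutive pairs are steps, together with an index in $\dom\sigma^{(k)}$.

Fix a chain of assignments with $|\dom\sigma^{(k)}|=t$. Whether the later pairs are steps does not depend on the slots discarded by $\sigma^{(1)}$. We may therefore average over these slots first, using Claim~\ref{clm:step}. We then average over the further slots discarded by $\sigma^{(2)}$, and so on. This shows that all the pairs are steps with probability at most $(8m)^{-t}$.

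There are at most $(4m)^t$ such chains, since a chain is specified by listing $t$ indices with their bits and marking where each step ends. The expected number of leaves, counted as $0$ when some $\omega[a]$ is exceptional, is thus at most $\sum_{t\ge1}t2^{-t}=2$.

When some $\omega[a]$ is exceptional, we use the bound $\Sz(\cA_\omega\times\cB_\omega)\le m2^m\le4^m$. By Claim~\ref{clm:exceptional}, this case adds at most $1$ to the expectation. Hence $M(\cX\times\cY)\le3$, which proves Lemma~\ref{lem:semi}.

\section{Composition theorems for specific inner functions}\label{sec:applications}

\subsection{Lifted functions}

We explain how Proposition~\ref{prop:general} yields~\eqref{eq:old}. We use the following special case of~\cite[Theorem~5.1]{RMNPR20}. For every $\eta>0$ there is a constant $c$ with this property: if $S$ has $\ell'$ input bits, $\gd$ has input length $t\ge c\log\ell'$ and discrepancy at most $2^{-\eta t}$, and both sides of a rectangle have density at least $1/(4\ell')$, then solving $S\dm\gd$ on that rectangle takes $\Omega(\Q(S)\cdot t)$ bits. (The theorem is stated for relative average degrees, and these are at least the density.)

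Pad $S$ with dummy variables to $\ell'=m\ell$ bits. Let $x,y$ be the images of independent uniform inputs under the reduction from $S\dm\gd$ to $\mKW_g$. Suppose that a monotone formula $\phi$ satisfies $\Pr[\phi(x)>\phi(y)]>\frac1{4m}$. This event is a rectangle whose sides have density at least $\frac1{4m}$, and $\phi$ gives a protocol for $S\dm\gd$ on it. By balancing, $\phi$ has size $2^{\Omega(\Q(S)t)}$. So $(x,y)$ is a $\frac1{4m}$-coupling against size $2^{\Omega(\Q(S)t)}$, and~\eqref{eq:old} follows.

\subsection{The $s$-$t$-connectivity function}

Let $\stc_N$ be directed $s$-$t$-connectivity on $N$ vertices. It satisfies $\log\mL(\stc_N)=\Theta(\log^2N)$~\cite{KW90}.

\begin{corollary}
For all sufficiently large $N\ge m^9$, there is a number $\Gamma$ that satisfies
\[
\Gamma=\Omega(\log^2N)\qquad\text{and}\qquad\Gamma\ge\log\mL(\stc_N)-O\big(\log N\cdot\log(m\log N)\big),
\]
such that
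\begin{align*}
\log\Sz(\KW_f\dm\mKW_{\stc_N})&\ge\log\Sz(f)+\Gamma&&\text{for every }f,\\
\log\mL(f\dm\stc_N)&\ge\log\mL(f)+\Gamma&&\text{for every monotone }f.
\end{align*}
\end{corollary}

\begin{proof}
Let $K=2^{10}m^4$ and $N'=\lfloor(N-2)/K^2\rfloor$, so that $N'=N^{\Omega(1)}$. Joining graphs in series computes the AND of their answers, and joining them in parallel computes the OR. So both $\OR_K\dm\AND_K\dm\stc_{N'}$ and $\AND_{4m}\dm\stc_{N'}$ are obtained from $\stc_N$ by fixing variables. Fixing variables of the inner function makes neither composed problem harder. Theorems~\ref{thm:gate} and~\ref{thm:semi} now give both inequalities with
\[
\Gamma=\log\mL(\stc_{N'})-O(\log N)=\Omega(\log^2N).
\]

It remains to compare $\stc_{N'}$ with $\stc_N$. Choose $s$, $t$, and $N'-2$ other vertices at random. For some $r=O((N/N')\log N)$, the chosen vertices cut any fixed simple $s$-$t$ path into pieces of length at most $r$ with probability at least $\frac12$. By repeated squaring, reachability within $r$ steps has monotone size $N^{O(\log r)}$.

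Apply $\stc_{N'}$ to these reachability predicates between the chosen vertices. The resulting formula rejects every $0$-input of $\stc_N$ and accepts each $1$-input with probability at least $\frac12$. An OR of $N^2+1$ suitable copies is therefore correct on all inputs. Hence $\mL(\stc_N)\le\mL(\stc_{N'})\cdot N^{O(\log r)}$, and $\log r=O(\log(m\log N))$.
\end{proof}

\section{Open questions}\label{sec:open}

The main question left open is whether $\log\mL(f\dm g)\ge\log\mL(f)+\log\mL(g)-O(\log mn)$ for all monotone $f$ and $g$. Two natural steps toward it are to reduce the fan-in in Theorem~\ref{thm:gate} to a constant, and to remove the factor $\log m$ from Theorem~\ref{thm:nogadget}.

In the semi-monotone setting, it would be interesting to handle every outer function together with every lifted inner function. Removing the gadget from Theorem~\ref{thm:semi} for \emph{all} inner functions is a much harder task, since it would give the non-monotone KRW conjecture for size. To see this, take an arbitrary $g$. Let $G(x,z)$ be the monotone function on $2n$ bits that equals $g(x)$ at Hamming weight $n$, is $1$ above that weight, and is $0$ below it. Then $\mL(G)\ge\Sz(g)$ and $\Sz(f\dm G)\le\Sz(f\dm g)\cdot n^{O(1)}$. Suppose that a protocol for $\KW_{f\dm G}$ finds a difference in the wrong direction, in a row where the values of $G$ differ. On the remaining positions of that row, the $1$-input has strictly more ones than the $0$-input, so $O(\log n)$ further bits find a difference in the right direction. Thus $\Sz(\KW_f\dm\mKW_G)\le\Sz(f\dm g)\cdot n^{O(1)}$.

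\end{document}
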